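\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbb F}

\begin{document}

\title[A short proof of the Chou--Hou theorem]{A short proof of the Chou--Hou theorem on permutation polynomials over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of a prime $p$, let $e\ge 2$, and let $1\le a\le pe-2$. Chou and Hou proved that $X^{q-2}+X^{q^2-2}+\cdots+X^{q^a-2}$ permutes $\f_{q^e}$ precisely when $a=q=2$, or $a=1$ and $\gcd(q-2,q^e-1)=1$. We derive their theorem, in every characteristic, from the evaluation of a single power sum. The same evaluation shows that a polynomial $\sum_{j=1}^ec_jX^{q^j-2}$ with two or more terms never permutes $\f_{q^e}^*$.
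\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $q$ be a power of a prime $p$. A polynomial over a finite field is a {\em permutation polynomial} (PP) of that field if it acts on the field bijectively. Hou \cite{Hou-2011, Hou-2012} began a search for PPs among the polynomials $g_{n,q}$ defined by $g_{n,q}(X^q-X)=\sum_{c\in\f_q}(X+c)^n$. The member of this family with $n=q^{a+1}-2$ is
\begin{equation}\label{1.1}
f_{a,q}=X^{q-2}+X^{q^2-2}+\cdots+X^{q^a-2}.
\end{equation}
The following description of its permutation behavior was conjectured by Fernando, Hou and Lappano \cite[Conjecture~5.1]{FHL} and established by Chou and Hou.

\begin{thm}[\cite{Chou-Hou}]\label{T1.1}
For $e\ge 2$ and $1\le a\le pe-2$, the polynomial $f_{a,q}$ is a PP of $\f_{q^e}$ in the following two cases and in no others:
\begin{itemize}
\item[(i)] $a=2$ and $q=2$;
\item[(ii)] $a=1$ and $\gcd(q-2,q^e-1)=1$.
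\end{itemize}
\end{thm}

The proof in \cite{Chou-Hou}, which is the only earlier one that we know of, has three parts.
\begin{itemize}
\item[(1)] For even $q$, it appeals to Payne's theorem \cite{Payne}.
\item[(2)] For odd $q$ and $2\le a\le e/4$, it uses the Hasse--Weil bound together with an absolute irreducibility result of Hou \cite{Hou-2018}.
\item[(3)] For odd $q$ and $a>e/4$, it applies Hermite's criterion in five ranges of $a$, with individual computations for a number of small $q$.
\end{itemize}
We replace all three parts with one short calculation. It involves only the lowest and the highest term of the polynomial, so it proves a more general statement.

\begin{thm}\label{T1.2}
Let $e\ge 2$ and $h=\sum_{j=1}^ec_jX^{q^j-2}$, where $c_j\in\f_{q^e}$. If at least two of the $c_j$ are nonzero, then $h$ does not permute $\f_{q^e}^*$.
\end{thm}

If $c_r$ and $c_s$ are the first and the last nonzero coefficient, we take
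\[
N=q^{e-(s-r)}-1
\]
and show that $\sum_{x\in\f_{q^e}^*}h(x)^N$ is a product of powers of $c_r$ and $c_s$. For a permutation of $\f_{q^e}^*$ this sum would vanish, as in Hermite's criterion \cite[Theorem~7.4]{LN}.

\begin{rmk}\label{R1.3}
Several ingredients of the calculation are due to Chou and Hou. They express power sums through coefficients of products of linear forms, and they observe that only one coefficient is needed when certain base-$q$ weights agree \cite[Sections~2 and~4]{Chou-Hou}; Lemma~\ref{L2.1} is a version of that observation. They also use exponents of the form $q^k-1$ when $a\ge e-1$ \cite[Sections~6.2, 7 and~8]{Chou-Hou}, and those three evaluations are special cases of Proposition~\ref{P3.1}. Such exponents occur as well in recent work on permutation binomials \cite{NPYY}. Our contribution is the choice $k=e-(s-r)$ and the evaluation of the resulting sum for all $q$ and all $h$.
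\end{rmk}

\begin{rmk}\label{R1.4}
For even $q$, Theorem~\ref{T1.2} is not new: it is a consequence of Payne's theorem, which says that if $P=\sum_{j=0}^{n-1}b_jX^{2^j}\in\f_{2^n}[X]$ and $P(X)/X$ permutes $\f_{2^n}^*$, then $P$ has only one term. See \cite{Payne}, and \cite[\S8.5]{Hirschfeld}, \cite{Hou-2004} for other treatments. Payne's argument works with Dickson matrices, and for $q=2$ the coefficient that we compute is a minor of such a matrix. None of these results is used below.
\end{rmk}

Section~2 fixes the notation and proves a lemma on power sums. Theorem~\ref{T1.2} is proved in Section~3, and Theorem~\ref{T1.1} is deduced from it in Section~4.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

In what follows, $q$ is any prime power and $e\ge 2$. Empty products equal $1$. Since $\f_{q^e}^*$ is cyclic, for $n\in\mathbb Z$ we have
\begin{equation}\label{2.1}
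\sum_{x\in\f_{q^e}^*}x^n=
\begin{cases}
-1&\text{if}\ q^e-1\mid n,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
For $F\in\f_{q^e}[X_1,X_2,\dots]$, we write $[F:M]$ for the coefficient of a monomial $M$ in $F$, and we write $\widetilde F$ for the function on $\f_{q^e}^*$ obtained by the substitution $X_j=x^{q^j}$:
\[
\widetilde F(x)=F(x^q,x^{q^2},\dots).
\]
Thus $X_j^q$ and $X_{j+1}$ give the same function, and so do $X_{j+e}$ and $X_j$. A monomial is called {\em reduced} if each of its exponents is at most $q-1$.

\begin{lem}\label{L2.1}
Let $F$ be a homogeneous polynomial and $M$ a reduced monomial, both of degree $d>0$, in $e$ consecutive variables $X_r,\dots,X_{r+e-1}$. Then
\[
\sum_{x\in\f_{q^e}^*}\frac{\widetilde F(x)}{\widetilde M(x)}=-[F:M].
\]
\end{lem}

\begin{proof}
By linearity and \eqref{2.1}, it is enough to show that a monomial $U$ of degree $d$ in these variables with $\widetilde U=\widetilde M$ must equal $M$.

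A nonconstant reduced monomial $\prod_{j=0}^{e-1}X_{r+j}^{n_j}$ gives the function $x\mapsto(x^{q^r})^n$, where $n\in\{1,\dots,q^e-1\}$ has base-$q$ digits $n_0,\dots,n_{e-1}$. Hence distinct nonconstant reduced monomials give distinct functions.

Starting from $U$, repeatedly replace a factor $X_j^q$ with $X_{j+1}$, reading $X_{r+e}$ as $X_r$. Each step preserves the function and lowers the degree. The process ends at a nonconstant reduced monomial, which must be $M$ by the previous paragraph. Since $\deg U=\deg M$, no step was taken, and $U=M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of arbitrary coefficients}

\begin{prop}\label{P3.1}
Let $1\le r<s\le e$ and $h=\sum_{j=r}^sc_jX^{q^j-2}\in\f_{q^e}[X]$, where $c_rc_s\ne0$. Put $m=e-s$, $k=m+r$ and $N=q^k-1$. Then $0<N<q^e-1$ and
\begin{equation}\label{3.1}
\sum_{x\in\f_{q^e}^*}h(x)^N=c_r^{2q^m-1}c_s^{q^k-2q^m}.
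\end{equation}
\end{prop}

\begin{proof}
We have $0\le m<k<e$, so $0<N<q^e-1$. Define
\[
L_i=c_r^{q^i}X_{i+r}+c_{r+1}^{q^i}X_{i+r+1}+\cdots+c_s^{q^i}X_{i+s},\qquad 0\le i\le k-1,
\]
and
\begin{align}
F&=(L_0L_1\cdots L_{k-1})^{q-1},\label{3.2}\\
M&=\Bigl(\prod_{j=r}^{k-1}X_j^{q-1}\Bigr)\cdot X_kX_e^{q-2}\cdot\Bigl(\prod_{j=e+1}^{e+r-1}X_j^{q-1}\Bigr).\label{3.3}
\end{align}
Both are homogeneous of degree $k(q-1)$ in $X_r,\dots,X_{e+r-1}$, and $M$ is reduced.

Let $x\in\f_{q^e}^*$. Since $\widetilde L_i(x)=(x^2h(x))^{q^i}$, we have $\widetilde F(x)=x^{2N}h(x)^N$. Since $x^{q^{e+j}}=x^{q^j}$, we also have
\[
\widetilde M(x)=x^{q-2}\cdot x^{q^k}\cdot\prod_{j=1}^{k-1}x^{(q-1)q^j}=x^{2N}.
\]
Therefore Lemma~\ref{L2.1} gives
\begin{equation}\label{3.4}
\sum_{x\in\f_{q^e}^*}h(x)^N=-[F:M].
\end{equation}

Expand $F$ by selecting one term from each of the $q-1$ copies of each $L_i$, and consider a selection that produces the monomial $M$.
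\begin{itemize}
\item[(a)] For $0\le i<m$, the variable $X_{i+r}$ has exponent $q-1$ in $M$ and can come only from $L_0,\dots,L_i$. Taking $i=0,1,\dots,m-1$ in turn, we find each time that the copies of $L_0,\dots,L_{i-1}$ are already used for other variables. So all $q-1$ copies of $L_i$ contribute $c_r^{q^i}X_{i+r}$.

\item[(b)] For $m<i\le k-1$, the variable $X_{i+s}$ has exponent $q-1$ in $M$ and can come only from $L_i,\dots,L_{k-1}$. Taking $i=k-1,k-2,\dots,m+1$ in turn, we find in the same way that all $q-1$ copies of $L_i$ contribute $c_s^{q^i}X_{i+s}$.
\end{itemize}
These forced selections account for the two outer products in \eqref{3.3}, with coefficients $c_r^{q^m-1}$ and $c_s^{q^k-q^{m+1}}$, respectively. The remaining factor
\[
L_m^{q-1}=(c_r^{q^m}X_k+\cdots+c_s^{q^m}X_e)^{q-1}
\]
has to supply $X_kX_e^{q-2}$. Hence
\[
[F:M]=c_r^{q^m-1}\cdot(q-1)c_r^{q^m}c_s^{(q-2)q^m}\cdot c_s^{q^k-q^{m+1}}=-c_r^{2q^m-1}c_s^{q^k-2q^m},
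\]
and \eqref{3.1} follows from \eqref{3.4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Let $r$ and $s$ be the least and the greatest $j$ with $c_j\ne0$, and let $N$ be as in Proposition~\ref{P3.1}. If $h$ permuted $\f_{q^e}^*$, the left side of \eqref{3.1} would equal $\sum_{y\in\f_{q^e}^*}y^N$, which is $0$ by \eqref{2.1}. But the right side of \eqref{3.1} is nonzero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case of $f_{a,q}$}

\begin{proof}[Proof of Theorem~\ref{T1.1}]
The monomial $f_{1,q}=X^{q-2}$ is a PP of $\f_{q^e}$ exactly when $\gcd(q-2,q^e-1)=1$. (For $q=2$ it is constant, and the gcd is $2^e-1>1$.) The polynomial $f_{2,2}=1+X^2$ is a PP of $\f_{2^e}$.

Now let $a\ge2$ and $(a,q)\ne(2,2)$, and suppose that $f_{a,q}$ is a PP of $\f_{q^e}$. Then $g=f_{a,q}-f_{a,q}(0)$ permutes $\f_{q^e}^*$. We have
\[
g=\sum_{i=a-b+1}^aX^{q^i-2},\qquad\text{where}\quad
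b=\begin{cases}
a&\text{if}\ q>2,\\
a-1&\text{if}\ q=2,
\end{cases}
\]
and $2\le b\le pe-2$. For $1\le j\le e$, let $n_j$ be the number of indices $i$ in this sum with $i\equiv j\pmod e$. Then
\[
g(x)=\sum_{j=1}^en_jx^{q^j-2}\qquad\text{for all}\ x\in\f_{q^e}^*.
\]
The $n_j$ add up to $b$. Since the indices $i$ are consecutive, each $n_j$ is $\lfloor b/e\rfloor$ or $\lceil b/e\rceil$. Consequently:
\begin{itemize}
\item if $b\le e$, then $b$ of the $n_j$ equal $1$;
\item if $e<b<(p-1)e$, then all $e$ of the $n_j$ lie in $\{1,\dots,p-1\}$;
\item if $b\ge(p-1)e$, then $pe-b$ of the $n_j$ equal $p-1$.
\end{itemize}
In each case at least two of the $n_j$ are nonzero modulo $p$. This contradicts Theorem~\ref{T1.2}.
\end{proof}

\begin{rmk}\label{R4.1}
For odd $q$ and $2\le a<e$, the range treated in Sections~3--6 of \cite{Chou-Hou}, we have $r=1$ and $s=a$, and \eqref{3.1} reads
\[
\sum_{x\in\f_{q^e}^*}f_{a,q}(x)^{q^{e-a+1}-1}=1.
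\]
For instance, when $e=5$ and $a=3$, the calculation is just that the coefficient of $X_1^{q-1}X_2^{q-1}X_3X_5^{q-2}$ in
\[
(X_1+X_2+X_3)^{q-1}(X_2+X_3+X_4)^{q-1}(X_3+X_4+X_5)^{q-1}
\]
equals $q-1$.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
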